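\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}

\title{A Short Proof of the Phase Portrait\\ of the Hierarchical Coulomb Gas Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Guidi and Marchetti on the renormalization group flow of the two--dimensional hierarchical Coulomb gas. One Sturm comparison argument classifies the equilibria, shows that the nontrivial ones are hyperbolic and counts their unstable directions. A Liapunov function defined on the whole phase space gives convergence of every trajectory, and the order structure gives generic convergence to the stable equilibria. Neither period integrals nor stable manifolds are needed. We also show that the original statement on generic convergence needs a correction, and we prove the corrected form.
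\end{abstract}

\section{Introduction}

Let $\beta>0$ and $\alpha=\beta/(4\pi)$. This paper is about the equation
\begin{equation}\label{pde}
u_t=\alpha\,(u_{xx}-u_x^2)+2u-\alpha\,u_{xx}(t,0)
\end{equation}
for even $2\pi$--periodic functions with $u(t,0)=0$; the last term maintains this normalization. Guidi and Marchetti \cite{GM} found the following picture. Solutions exist for all time and converge to equilibria. For $\beta\ge 8\pi$ the only equilibrium is $\phi_0=0$. As $\beta$ decreases through $8\pi/j^2$, a pair $\phi_j^\pm$ branches off $\phi_0$, with unstable manifolds of dimension $j-1$, and there are no other equilibria. For every $\beta<8\pi$ the first pair is stable and attracts an open dense set of initial data.

Equation \eqref{pde} governs the effective potential of the hierarchical Coulomb gas at inverse temperature $\beta$, when the block size tends to $1$. Since the stable branch never bifurcates again, this model does not have the sequence of intermediate transitions that Gallavotti and Nicol\`o \cite{GN} proposed for the Coulomb gas. For recent work on the discrete flow, see Biskup and Huang \cite{BH}.

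Our purpose is to obtain this picture by a simpler argument. There are three changes.

First, the classification of the equilibria and their stability become a single step. In \cite{GM} the classification passes through a Hamiltonian change of variables, a period integral and Chicone's convexity criterion \cite{C}. Stability and instability are then proved separately. We count the negative eigenvalues first, for an arbitrary stationary solution on an arbitrary interval (Lemma~\ref{index}). Zero is never an eigenvalue, so the period has no critical point, and the classification follows.

Second, the Liapunov function of \cite{GM} is defined only where $\alpha u_{xx}<1$, so that region must be shown to be invariant. We use an energy that is defined everywhere.

Third, the density statement in \cite{GM} rests on the theorem that the global stable sets of unstable equilibria are submanifolds of positive codimension. We replace it by a scalar differential inequality, which shows that of two distinct ordered initial data at least one is attracted by a stable equilibrium (Lemma~\ref{threshold}).

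Several ingredients are not new. The two comparison functions in Lemma~\ref{index} and the identities \eqref{chi} come from \cite[Section 5]{GM}, where they determine the sign of the lowest eigenvalue. We derive the identities again; our observation is that they also give the full index and make the analysis of the period integral unnecessary. Monotonicity of a period has been deduced from spectral information for other equations, for instance in \cite{NA}. After scaling, $u_x$ solves the Burgers--Sivashinsky equation, studied by Goodman \cite{G} and by Berestycki, Kamin and Sivashinsky \cite{BKS}. The latter prove uniqueness of the positive equilibrium through monotonicity of a shooting map, and also treat the stability of equilibria with at most one interior zero (see the account in \cite{St}). That equation is known to be a gradient system, and our Liapunov function is the natural energy after the Cole--Hopf substitution, which is used for this equation in \cite{V}. The passage from a Liapunov function to convergence is LaSalle's argument, as in \cite{CI,H}; general convergence theorems in one dimension are due to Zelenyak \cite{Z} and Matano \cite{M}. Obtaining generic behavior from an order is an idea from Hirsch's theory of monotone systems \cite{Hi}. We invoke none of these results. Apart from elementary facts, we use only the textbook statements listed in Section~\ref{flow}.

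One assertion of \cite{GM} must be corrected. Theorem 5.14 there says that for $\beta<8\pi$ an open dense subset of
\begin{equation}\label{cone}
\Ct=\{u\in H^2 \text{ even and $2\pi$--periodic}:\ u(0)=0,\ u\ge0,\ \alpha u''<1\}
\end{equation}
is attracted by $\phi_1^+$ alone. This fails for every $\beta<8\pi$ (Remark~\ref{counter}). We prove it with the pair $\phi_1^\pm$ in place of $\phi_1^+$; the two differ only by a translation and an additive constant. We also prove that $\phi_1^+$ attracts \emph{every} nonzero datum that is nondecreasing on $[0,\pi]$, including the standard one, $z(1-\cos x)$ with $z>0$.

Section~\ref{flow} fixes the setting. Section~\ref{EU} treats the initial value problem (Theorems 3.2 and 3.4 of \cite{GM}) and Section~\ref{SS} the equilibria (their Theorem 4.1). The main results, Theorems~\ref{local} and~\ref{global}, are in Section~\ref{stab} and correspond to their Theorems 5.1 and 5.14.

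\section{The Flow Equation}\label{flow}

The substitution $v=u_x$, with inverse $u=\int_0^x v$, turns \eqref{pde} into
\begin{equation}\label{v}
v_t=\alpha\,(v_{xx}-2vv_x)+2v
\end{equation}
for odd $2\pi$--periodic functions. Equivalently, we work on $[0,\pi]$ with $v(t,0)=v(t,\pi)=0$. The phase space is $\B=H^1_0(0,\pi)$, as in \cite{GM}. Unless stated otherwise, integrals, extrema and inequalities between functions refer to $[0,\pi]$, and $\|\cdot\|$ is the $L^2$ norm. The linearization of \eqref{v} at a stationary solution $\psi$ is $\zeta_t=-L\zeta$, where
\begin{equation}\label{L}
L\zeta=L[\psi]\zeta=-\alpha\,(\zeta'-2\psi\zeta)'-2\zeta .
\end{equation}

Let $A=-d^2/dx^2$ with Dirichlet conditions and $\B^\gamma=D(A^\gamma)$. Then $\B^{1/2}=\B$, and $\B^{7/8}$ embeds compactly in $C^1[0,\pi]$. Since $\|v\|_\infty\le\sqrt\pi\,\|v_x\|$, the map $v\mapsto 2v-2\alpha vv_x$ is a continuous polynomial from $\B$ to $L^2$. Hence the first two of the following standard facts apply.

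\begin{description}
\item[(F1) Local theory] \cite[Sections 3.3--3.5]{H}. Each $v_0\in\B$ has a unique maximal solution. It is smooth for $t>0$, depends continuously in $\B$ on $(t,\alpha,v_0)$, and is global if it stays bounded in $\B$. For $1/2\le\gamma<1$, a bound in $\B$ on $[t-1,t]$ gives a bound on $v(t)$ in $\B^\gamma$. The map $v_0\mapsto v(t)$ is differentiable in $\B^\gamma$, and its derivative solves the linearized equation.

\item[(F2) Linearization] \cite[Theorems 5.1.1, 5.1.3, 5.2.1]{H}. An equilibrium is exponentially asymptotically stable in $\B$ if all eigenvalues of $L$ are positive, and unstable if one is negative. If it is hyperbolic, that is, if $0$ is not an eigenvalue, it has a local unstable manifold whose dimension is the number of negative eigenvalues.

\item[(F3) Sturm's theorems] \cite[Chapter 8]{CL}. The Dirichlet eigenvalues of an operator \eqref{L} on $[0,\ell]$ are real and simple, $\lambda_1<\lambda_2<\cdots$, and the $n$--th eigenfunction $\theta_n$ has exactly $n-1$ interior zeros. Let $f,g$ be nontrivial solutions of $Lf=Pf$ and $Lg=Qg$, with continuous $P\le Q$. Then $g$ vanishes strictly between any two consecutive zeros of $f$, unless $P=Q$ and $g$ is a multiple of $f$ between those zeros.
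\end{description}

\section{Existence, Uniqueness and Continuous Dependence}\label{EU}

\begin{theorem}\label{ivp}
For all $\alpha>0$ and $v_0\in\B$, equation \eqref{v} has a unique solution $v(t)=S(t)v_0$ for all $t\ge0$, continuous in $(t,\alpha,v_0)$. The set $S(3)\B$, which contains every trajectory from time $3$ on, is relatively compact in $C^1[0,\pi]$ and hence in $\B$.
\end{theorem}

The proof compares $v$ with solutions that are linear in $x$.

\begin{lemma}[Comparison]\label{comp}
Let $v,w$ be continuous on $[0,T)\times[0,\pi]$ and be smooth solutions of \eqref{v} for $t>0$. If $v\le w$ at $t=0$ and at $x=0,\pi$, then $v\le w$ everywhere.
\end{lemma}

\begin{proof}
The difference $\zeta=w-v$ satisfies
\begin{equation}\label{diff}
\zeta_t=\alpha\zeta_{xx}-\alpha\big((v+w)\zeta\big)_x+2\zeta .
\end{equation}
Multiply by $z=\min(\zeta,0)$, which vanishes at $t=0$ and at $x=0,\pi$, and integrate:
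\begin{equation}\label{L2}
\frac12\frac{d}{dt}\|z\|^2=-\alpha\|z_x\|^2+\alpha\int(v+w)zz_x+2\|z\|^2
\le\Big(2+\frac\alpha4\|v+w\|_\infty^2\Big)\|z\|^2 .
\end{equation}
Hence $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ivp}]
A nonnegative function with $\dot f\le rf-sf^2$, where $r,s>0$, obeys
\begin{equation}\label{logistic}
f(t)\le\max\{f(0),\,r/s\}\qquad\text{and}\qquad f(t)\le\frac{r}{s\,(1-e^{-rt})}.
\end{equation}
Let $\dot c=2c-2\alpha c^2$ with $c(0)=\|v_0\|_\infty$. Then $c(t)(x-x_0)$ solves \eqref{v} for every $x_0$, and Lemma~\ref{comp} gives
\begin{equation}\label{sup}
c(t)(x-\pi-1)\le v(t,x)\le c(t)(x+1).
\end{equation}
On a time interval where $|v|\le M$, the quantity $N=\|v_x\|^2=-\int vv_{xx}$ is at most $\sqrt\pi M\|v_{xx}\|$. Therefore
\begin{align*}
\dot N&=-2\alpha\|v_{xx}\|^2+4\alpha\int vv_xv_{xx}+4N\\
&\le 4(1+\alpha M^2)N-\alpha\|v_{xx}\|^2\le 4(1+\alpha M^2)N-\frac{\alpha}{\pi M^2}N^2 .
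\end{align*}
The first bound in \eqref{logistic}, applied to $c$ and then to $N$, shows that $v$ stays bounded in $\B$. So $v$ is global by (F1). The second bound makes $M$ independent of $v_0$ for $t\ge1$, and then bounds $N$ independently of $v_0$ for $t\ge2$. By (F1), $S(3)\B$ is bounded in $\B^{7/8}$.
\end{proof}

\section{Equilibrium Solutions}\label{SS}

The equilibria of \eqref{v} are the solutions of
\begin{equation}\label{stat}
\alpha\psi''+2\psi\,(1-\alpha\psi')=0
\end{equation}
with $\psi(0)=\psi(\pi)=0$. Those of \eqref{pde} are their primitives $\phi=\int_0^x\psi$. Let $k\ge0$ be the number of positive integers $j$ with $\alpha j^2<2$. Thus $k=0$ exactly when $\alpha\ge2$.

\begin{theorem}\label{equil}
There are exactly $2k+1$ equilibria: $\psi_0=0$ and $\psi_j^\pm$, $1\le j\le k$. The function $\psi_j^+$ is odd, has fundamental period $2\pi/j$ and is positive on $(0,\pi/j)$, and $\psi_j^-(x)=\psi_j^+(x+\pi/j)$. Both depend smoothly on $\alpha\in(0,2/j^2)$ and tend to $0$ in $C^1$ as $\alpha\uparrow2/j^2$.

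In the $(\psi',\psi)$--plane they trace a closed curve around the origin, which expands strictly as $\alpha$ decreases. Moreover, $\alpha(\psi_j^+)'(0)\uparrow1$ as $\alpha\downarrow0$.
\end{theorem}

With $m=1-\alpha\psi'$, equation \eqref{stat} reads
\begin{equation}\label{syst}
\alpha\psi'=1-m,\qquad m'=2\psi m .
\end{equation}
The second equation shows that $m$ has constant sign. If $\psi$ has two zeros, then $m=1$ somewhere between them, so $m>0$ everywhere. In that case
\begin{equation}\label{Lm}
L\zeta=-\alpha\big(m\,(\zeta/m)'\big)'-2\zeta ,
\end{equation}
and $L$ is symmetric with respect to the measure $dx/m$.

Both Theorem~\ref{equil} and the stability analysis rest on the next lemma.

\begin{lemma}[Index]\label{index}
Let $\psi$ solve \eqref{stat} on $[0,\ell]$ and vanish at both ends and at exactly $j-1$ interior points. Then $L[\psi]$ has exactly $j-1$ negative Dirichlet eigenvalues on $[0,\ell]$, and $0$ is not an eigenvalue.
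\end{lemma}

\begin{proof}
From \eqref{L}, \eqref{syst} and \eqref{Lm},
\begin{align*}
L\psi&=2m\psi+4(1-m)\psi-2\psi=2(1-m)\psi,\\
L(m\psi)&=-(m-m^2)'-2m\psi=-4m(1-m)\psi .
\end{align*}
Put $\chi=(2+m)\psi$. Combining these two lines, and differentiating \eqref{stat}, we get
\begin{equation}\label{chi}
L\chi=Q\chi\quad\text{with}\quad Q=\frac{4(1-m)^2}{2+m}\ge0,\qquad\text{and}\qquad L\psi'=0 .
\end{equation}
The function $\chi$ has the same zeros as $\psi$. Also, $Q$ vanishes on no interval, because the only constant solution of \eqref{stat} is $0$.

Suppose $\lambda_j\le0$. The eigenfunction $\theta_j$ has $j+1$ zeros in $[0,\ell]$, so by (F3) $\chi$ has at least $j$ interior zeros. It has only $j-1$. Hence $\lambda_j>0$.

Suppose $j\ge2$ and $\lambda_{j-1}\ge0$. By Rolle's theorem $\psi'$ has at least $j$ zeros, and it is not a Dirichlet eigenfunction since $\psi'(0)\ne0$. So by (F3) $\theta_{j-1}$ has at least $j-1$ interior zeros. It has only $j-2$. Hence $\lambda_{j-1}<0$.
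\end{proof}

\begin{proof}[Proof of Theorem~\ref{equil}]
On the half--plane $m>0$, system \eqref{syst} conserves $E=\alpha\psi^2+m-\ln m$. This function is strictly convex, has compact sublevel sets, and is minimal at the only rest point $(\psi,m)=(0,1)$. Every other orbit in the half--plane is therefore a closed curve, which crosses $\psi=0$ once with $m<1$ and once with $m>1$. By uniqueness, a solution of \eqref{stat} is odd about each of its zeros.

For $0<a<1$, let $\Psi_a$ be the solution with $\Psi_a(0)=0$ and $\alpha\Psi_a'(0)=a$, and let $\ell(a)$ be its first positive zero. The zeros of $\Psi_a$ are the multiples of $\ell(a)$, and its fundamental period is $2\ell(a)$. So the nonzero equilibria are exactly the functions $\Psi_a$ and $\Psi_a(\cdot+\ell(a))$ for which $\ell(a)=\pi/j$ with $j$ a positive integer.

The zeros are simple, so $\ell$ is smooth. The function $\varphi=\partial_a\Psi_a$ satisfies
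\[
L[\Psi_a]\varphi=0,\qquad\varphi(0)=0,\qquad\varphi'(0)=1/\alpha,\qquad
\varphi(\ell(a))=-\Psi_a'(\ell(a))\,\ell'(a).
\]
If $\ell'(a)=0$, then $0$ is a Dirichlet eigenvalue on $[0,\ell(a)]$, contrary to Lemma~\ref{index}. Thus $\ell'$ never vanishes.

To find the range of $\ell$, write $\Psi_a(x)=a\,\alpha^{-1/2}y_a(\alpha^{-1/2}x)$, where
\[
y_a''+2y_a(1-ay_a')=0,\qquad y_a(0)=0,\quad y_a'(0)=1 .
\]
Then $\ell(a)=\sqrt\alpha\,\tau(a)$, where $\tau(a)$ is the first positive zero of $y_a$. Since $y_0=\sin(\sqrt2x)/\sqrt2$ and $y_1=x$, continuous dependence on $a$ gives $\tau(0+)=\pi/\sqrt2$ and $\tau(1-)=\infty$. Hence $\tau$ is an increasing diffeomorphism from $(0,1)$ onto $(\pi/\sqrt2,\infty)$. The equation $\ell(a)=\pi/j$ is solvable exactly when $\alpha j^2<2$, and its only solution is
\[
a_j(\alpha)=\tau^{-1}\!\left(\frac{\pi}{j\sqrt\alpha}\right).
\]
This decreases smoothly from $1$ to $0$ as $\alpha$ runs through $(0,2/j^2)$. Setting $\psi_j^+=\Psi_{a_j}$ proves everything except the expansion of the curves.

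For that, let $G(s)=-s-\ln(1-s)$, so that $sG'(s)>0$ for $0\ne s<1$. In the coordinates $(w,p)=(\psi',\psi)$, the curve bounds the region $\alpha p^2+G(\alpha w)\le G(a_j(\alpha))$. When $\alpha$ decreases, the left side does not increase and the right side strictly increases.
\end{proof}

\section{Stability}\label{stab}

\begin{theorem}[Local Stability]\label{local}
The equilibrium $\psi_0$ is exponentially asymptotically stable for $\alpha>2$. For $\alpha<2$ it is unstable, with $k$ negative eigenvalues. Each $\psi_j^\pm$ is hyperbolic and has a local unstable manifold of dimension $j-1$. For all $\alpha<2$, the equilibria $\psi_1^\pm$ are exponentially asymptotically stable and all others are unstable.
\end{theorem}

\begin{proof}
The eigenvalues of $L[0]$ are $\alpha n^2-2$, $n\ge1$. The signs of those of $L[\psi_j^\pm]$ are given by Lemma~\ref{index} with $\ell=\pi$. Apply (F2).
\end{proof}

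We turn to the global behavior. Let $W^u(\psi)$ be the set of points on solutions that are defined for all $t\in\mathbb R$ and tend to $\psi$ as $t\to-\infty$. For $\alpha<2$, let $\U^\pm$ be the set of $v_0\in\B$ with $S(t)v_0\to\psi_1^\pm$. We regard the set $\Ct$ of \eqref{cone} as a subset of $\B$ through $u\mapsto u'$.

\begin{theorem}[Global Stability]\label{global}\
\begin{enumerate}
\item[(a)] For every $\alpha>0$ and $v_0\in\B$, the solution $S(t)v_0$ converges to an equilibrium in $C^1$, hence in $\B$.
\item[(b)] The set $\K=\bigcap_{t\ge0}S(t)\B$ is compact and invariant, attracts $\B$ uniformly, and is the union of the sets $W^u(\psi)$ over all equilibria. For $\alpha\ge2$, $\psi_0$ is globally asymptotically stable.
\item[(c)] For $\alpha<2$, the sets $\U^\pm$ are open and their union is dense in $\B$. Every nonzero $v_0\ge0$ lies in $\U^+$, and every nonzero $v_0\le0$ lies in $\U^-$.
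\item[(d)] For $\alpha<2$, the origin is unstable within $\Ct$, and $\Ct\cap(\U^+\cup\U^-)$ is open and dense in $\Ct$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
For $v\in\B$, let $U$ be the primitive of $v$ normalized by $\int e^{-2U}=1$, and define
\[
V(v)=\int\Big(\frac\alpha2\,U_x^2+U\Big)e^{-2U}.
\]
This function is continuous on $\B$. Along a solution, $\alpha(U_{xx}-U_x^2)+2U$ differs from $U_t$ by a function of $t$ alone, and $\int U_te^{-2U}=0$. Integrating by parts, we get for $t>0$
\begin{align}
\dot V&=\int\big[\alpha U_xU_{xt}+(1-\alpha U_x^2-2U)\,U_t\big]e^{-2U}\notag\\
&=-\int\big[\alpha(U_{xx}-U_x^2)+2U-1\big]U_t\,e^{-2U}=-\int U_t^2\,e^{-2U}.\label{Vdot}
\end{align}

By Theorem~\ref{ivp} the trajectory is relatively compact, so $V(v(t))$ decreases to a finite limit. If $v(t_n)\to w$ with $t_n\to\infty$, then $V(S(s)w)$ equals this limit for all $s\ge0$. By \eqref{Vdot}, $w$ is an equilibrium. The set of such limit points $w$ is connected, and it is finite by Theorem~\ref{equil}, so it is a single point. Compactness in $C^1$ gives convergence in $C^1$. This proves (a).

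Let $\B_0$ be the closure of $S(3)\B$. The sets $S(t)\B_0$ are compact and decreasing, and $S(t+3)\B\subset S(t)\B_0\subset S(t)\B$. So their intersection is $\K$. It follows that $\K$ is compact, that $S(t)\K=\K$, and that each neighborhood of $\K$ contains $S(t)\B$ for large $t$. Thus $\K$ consists exactly of the points on solutions defined for all $t\in\mathbb R$. The argument for (a) applies to these solutions as $t\to-\infty$, and gives $\K=\bigcup_\psi W^u(\psi)$.

If $\alpha\ge2$, such a solution tends to $0$ in both time directions. Then $V$ is constant along it, and so $\K=\{0\}$. Hence $S(t)v_0\to0$ uniformly in $v_0$. Together with continuous dependence on bounded time intervals, this gives stability.
\end{proof}

The remaining parts follow from one lemma.

\begin{lemma}[Ordered data]\label{threshold}
Let $\alpha<2$, and let $v_0\le w_0$ be distinct elements of $\B$. Then $v_0\in\U^-$ or $w_0\in\U^+$.
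\end{lemma}

\begin{proof}
By Lemma~\ref{comp} and part (a), the solutions satisfy $v\le w$ and converge to equilibria $\psi\le\widetilde\psi$. Suppose that $\psi\ne\psi_1^-$ and $\widetilde\psi\ne\psi_1^+$.

We first show that $\psi=\widetilde\psi$. The sum of the maximum and the minimum is positive for $\psi_1^+$ and negative for $\psi_1^-$. It is zero for all other equilibria, since they are odd and $[0,\pi]$ contains a full period. Therefore
\[
0\le\max\psi+\min\psi\le\max\widetilde\psi+\min\widetilde\psi\le0,
\]
and the two maxima are equal. As $\psi\ne\psi_1^-$, it attains its maximum at an interior point. There $\psi$ and $\widetilde\psi$ have the same value and zero derivative, so they coincide by uniqueness for \eqref{stat}. The common limit is neither of $\psi_1^\pm$. Hence $L=L[\psi]$ has $\lambda_1<0$, by Lemma~\ref{index} or, if $\psi=0$, because $\lambda_1=\alpha-2$.

We now show that this eigenvalue drives the two solutions apart. Put $\zeta=w-v\ge0$ and $b=v+w-2\psi$. Both tend to $0$ in $C^1$, and \eqref{diff} becomes $\zeta_t=-L\zeta-\alpha(b\zeta)_x$. Take $\theta_1>0$ in $(0,\pi)$, and set $\eta=\theta_1/m$ and $I(t)=\int\zeta\eta$. At the endpoints $b$ vanishes and $\eta$ has simple zeros. So $\alpha|b\eta'|\le C\|b_x\|_\infty\,\eta$, with $C$ independent of $t$. By the symmetry of $L$,
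\[
\dot I=-\lambda_1I+\alpha\int b\,\eta'\zeta\ \ge\ \big(|\lambda_1|-C\|b_x\|_\infty\big)I\qquad(t>0).
\]
Since $I>0$ for small $t$ and $\|b_x\|_\infty\to0$, we get $I\to\infty$. This contradicts $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of (c) and (d)]
The sets $\U^\pm$ are open by Theorem~\ref{local} and continuous dependence. Lemma~\ref{threshold}, applied to $v_0$ and $v_0+\delta\sin x$ with $\delta\downarrow0$, shows that their union is dense. Taking one of the two data in the lemma to be $0$ gives the rest of (c).

For $u_0\in\Ct$ and $0<\delta<1$, the functions
\[
(1-\delta)u_0\qquad\text{and}\qquad(1-\delta)u_0+\frac\delta\alpha\,(1-\cos x)
\]
belong to $\Ct$ and tend to $u_0$ as $\delta\downarrow0$. Their derivatives are distinct and ordered, so one of them lies in $\U^+\cup\U^-$. This proves density in $\Ct$. For $u_0=0$ the second function lies in $\U^+$, so the origin is unstable within $\Ct$.
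\end{proof}

\begin{remark}
Part (d) also holds if $\Ct$ carries the weaker $H^1$ topology, which is the $L^2$ topology for $v$. Only openness needs checking. On $\Ct$ we have $|v_0|\le\pi/\alpha$, so the solutions are uniformly bounded by \eqref{sup}. Then \eqref{L2} with $z=\zeta$ shows that $S(3)$ is $L^2$--continuous on $\Ct$. By the compactness in Theorem~\ref{ivp}, it is continuous from that topology into $\B$.
\end{remark}

\begin{remark}\label{counter}
For no $\alpha<2$ can $\U^-$ be dropped from (d). Let $h=(1+\cos x)\sin^2x$, so that $\varepsilon h\in\Ct$ for small $\varepsilon>0$. The equation linearized at $0$, with initial value $h'$, has the solution
\[
g(t)=-\tfrac14e^{(2-\alpha)t}\sin x+e^{(2-4\alpha)t}\sin2x+\tfrac34e^{(2-9\alpha)t}\sin3x .
\]
Since $|\sin nx|\le n\sin x$ on $[0,\pi]$, we have $g(T)\le-\sin x$ for some large $T$. By (F1) with $\gamma=7/8$, $\varepsilon^{-1}S(T)(\varepsilon h')\to g(T)$ in $C^1$ as $\varepsilon\to0$. Hence $S(T)(\varepsilon h')\le-\frac\varepsilon2\sin x$ for small $\varepsilon$, and $\varepsilon h'\in\U^-$ by (c). So $\Ct\cap\U^-$ is a nonempty open subset of $\Ct$, and the basin of $\phi_1^+$ is not dense in $\Ct$. In \cite{GM} the limit $\phi_1^-\le0$ is excluded on the ground that \eqref{pde} preserves $u\ge0$. This example shows that it does not.
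\end{remark}

\begin{remark}
There are three smaller differences from the text of \cite{GM}. The shift relating $\psi_j^+$ to $\psi_j^-$ is $\pi/j$; the shift $\pi$ given there works only for odd $j$. Instability has its usual meaning, that \emph{some} data arbitrarily close to the equilibrium leave a fixed neighborhood of it. Finally, the introduction of \cite{GM} also describes $\K$ as the closure of the unstable manifold of $0$. That description is not among the theorems proved there, and we do not address it.
\end{remark}

\end{document}
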